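\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bdd}{\partial}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}

\begin{document}

\title[Planar surfaces and satellite width]{Planar meridional surfaces and
the width of satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P$ be a pattern of wrapping number $m$ in a solid torus $V$, and let
$s\le m$ be the least number of points in which $P$ meets a non-separating
sphere in the double $S^1\times S^2$ of $V$. We show that a satellite $K$
with pattern $P$ and companion $J$ has width
$w(K)\ge \frac12 s(m+s)\,w(J)$. In the other direction, if $s<m$ then there
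are companions for which $m^2w(J)-w(K)$ is arbitrarily large. Consequently:
\begin{itemize}
\item the conjectured inequality $w(K)\ge m^2w(J)$ holds for all companions
if and only if $s=m$, and
\item it is false for every wrapping number $m\ge2$.
\end{itemize}
The same criterion governs the corresponding inequality for trunk.
\end{abstract}

\maketitle

Schubert \cite{S} proved that a satellite knot $K$ with companion $J$ and
wrapping number $m$ has bridge number $b(K)\ge m\,b(J)$; see also \cite{Sc}.
Replacing each strand of a knot by $m$ parallel strands multiplies Gabai's
width \cite{G} of a given position by $m^2$, so the expected analogue for
width is
\begin{equation}\label{eq:conj}
w(K)\ge m^2\,w(J).
\end{equation}
For $m=1$ this says that a connected sum is at least as wide as either
summand. Scharlemann and Schultens \cite{SS} deduced that from their theorem
that a satellite is at least as wide as its pattern, and Blair and Tomova
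\cite{BT} showed that equality can occur. Zupan \cite{Z} conjectured
\eqref{eq:conj} with the winding number $\omega$ in place of $m$, and Guo and
Li \cite{GL} proved his conjecture. They record \eqref{eq:conj} itself as an
open conjecture in \cite{GL} and \cite{LG}, and in \cite{LG} they verify it
for Whitehead doubles. For Ozawa's trunk \cite{O} the analogue of
\eqref{eq:conj} is $\tr(K)\ge m\tr(J)$. Kavi, Wu and Li \cite{KWL} proved this
with either $\omega$ or $m/2$ in place of $m$, and Pan \cite{P} proved it with
the Thurston norm of the meridian disk in place of $m$.

We determine exactly which patterns satisfy \eqref{eq:conj}. The answer
depends on the \emph{spherical wrapping number} $s$, the wrapping number of
the pattern when it is regarded as a knot in $S^1\times S^2$. It satisfies
$\omega\le s\le m$. The first result strengthens the theorem of Guo and Li.

\bigskip

\noindent{\bf Theorem \ref{thm:lower}.} {\it If $K$ is a satellite with
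companion $J$, then}
\[
w(K)\ge \frac{s(m+s)}2\,w(J)\ge s^2w(J),\qquad
\tr(K)\ge\frac{m+s}2\,\tr(J)+(m-s).
\]

\medskip

So \eqref{eq:conj} holds when $s=m$. Our main result is that it fails for
every other pattern.

\bigskip

\noindent{\bf Theorem \ref{thm:main}.} {\it For a pattern $P$ the following
are equivalent:
\begin{enumerate}
\item $s=m$;
\item $w(K)\ge m^2w(J)$ for all satellites $K$ with pattern $P$ and any
companion $J$;
\item $\tr(K)\ge m\tr(J)$ for all such $K$ and $J$.
\end{enumerate}
If $s<m$, then $m^2w(J)-w(K)$ can be made arbitrarily large.}

\bigskip

\noindent{\bf Corollary \ref{cor:false}.} {\it For every $m\ge2$ there are
satellites of wrapping number $m$ with $w(K)<m^2w(J)$, and satellites of
wrapping number $m$ with $\tr(K)<m\tr(J)$.}

\bigskip

The reason for the failure is as follows. If $s<m$, the companion solid torus
contains a planar surface $Q$, with an odd number $q\ge3$ of meridional
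boundary circles, that meets $K$ in fewer than $m$ points. A level sphere can
use $Q$ in place of one meridian disk, provided the rest of $J$ zigzags up and
down through the $q$ holes of $Q$. We therefore construct companions that are
forced to zigzag. Their shape is suggested by the examples of Scharlemann and
Thompson \cite{ST} and of Blair and Tomova \cite{BT}, and as in \cite{BT} we
make them rigid with tangles of high distance. We also make every strand run
through its tangle many times. This reduces the lower bound on $w(J)$ to a
count of points on the circle $J$.

Section \ref{sec:spherical} introduces $s$, and Section \ref{sec:lower} proves
Theorem \ref{thm:lower}. Section \ref{sec:chain} constructs the companions and
economical positions of their satellites. In Section \ref{sec:level} we show
that, in any reasonably thin position of the companion, each tangle
determines a sphere that is almost level. Section \ref{sec:count} counts
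intersections at the heights of these spheres, and Section \ref{sec:width}
draws the conclusions.

\section{Mathematical preliminaries}\label{sec:prelim}

Let $h:S^3\to[-1,1]$ be the standard height function and $S^t=h^{-1}(t)$. For
a knot $K$ in general position put $f(t)=|K\cap S^t|$. Choose one regular
value between each two successive critical values of $h|K$. The sum of $f$
over these values is $w(K,h)$, and the maximum is $\tr(K,h)$. The
\emph{width} $w(K)$ and \emph{trunk} $\tr(K)$ are the minima of these numbers
over the isotopy class of $K$. We will use the following result, due to
Scharlemann and Schultens \cite{SS} for width and to Davies and Zupan
\cite{DZ} for trunk.

\begin{theorem}\label{thm:sum}
For any knots $J,J'$ we have $w(J\#J')\ge w(J)$ and $\tr(J\#J')\ge\tr(J)$.
\end{theorem}

It is useful to express width as a number of pairs. For a regular value $t$
with $f(t)>0$, let $\Lambda^t$ consist of the highest point of each arc of
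$K\cap\{h>t\}$. If $f(t)=0$, put $\Lambda^t=\emptyset$. Thus
$|\Lambda^t|=f(t)/2$. (This is the elder rule of persistent homology.) For a
local maximum $y$ of $h|K$, let $f(y)$ be the value of $f$ just below $y$. The
first formula below is a form of the thick and thin level formula of
\cite{SS}.

\begin{lemma}\label{lem:pairs}
The number $w(K,h)$ is one quarter of the total variation of $f^2$. Moreover
\[
w(K,h)=2\sum_{y}\bigl(f(y)-1\bigr)
=2\,\Bigl|\bigcup_t\Lambda^t\times\Lambda^t\Bigr|,
\]
where $y$ runs over the local maxima.
\end{lemma}

\begin{proof}
At a critical point, $f$ jumps between two values $a-2$ and $a$. Each chosen
regular value is adjacent to two critical values, so $w(K,h)$ is the sum over
all critical points of $a-1=\frac14(a^2-(a-2)^2)$. Since $f$ begins and ends
at $0$, each value of $a$ occurs equally often at maxima and at minima. This
proves the first two formulas.

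If $y\in\Lambda^t$ and $t<t'<h(y)$, then $y\in\Lambda^{t'}$. So a pair of
maxima whose lower member is $y$ lies in the union exactly when both members
lie in $\Lambda^{t}$ for $t$ just below $h(y)$. There are $f(y)-1$ such
ordered pairs, counting $(y,y)$.
\end{proof}

\begin{cor}\label{cor:own}
Let $A_1,\dots,A_r$ be disjoint subsets of $K$, each with at most $B$
components, and let $t_1,\dots,t_r$ be regular values. Then
$|\Lambda^{t_k}\cap A_k|\ge\frac12|A_k\cap S^{t_k}|-B$, and
\[
2w(K,h)\ge\sum_k\bigl(|A_k\cap S^{t_k}|-2B\bigr)f(t_k).
\]
\end{cor}

\begin{proof}
A connected subset of $K$ meeting $S^t$ in $j$ points contains at least
$j/2-1$ arcs of $K\cap\{h>t\}$. The sets
$(\Lambda^{t_k}\cap A_k)\times\Lambda^{t_k}$ are disjoint, so Lemma
\ref{lem:pairs} applies.
\end{proof}

Now consider surfaces transverse to a link $L\subset S^3$. A disk is
\emph{small} if it meets $L$ at most once. Since $L$ meets every mod $2$ cycle
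an even number of times, two small disks with the same boundary meet $L$
equally often. A simple closed curve in $F-L$ is \emph{inessential} in the
surface $F$ if it bounds a small disk in $F$, and \emph{essential} otherwise.
A \emph{c-disk} for $F$ is a small disk that meets $F$ exactly in its
boundary, an essential curve. It is a \emph{compressing disk} if it misses
$L$.

Suppose that the interior of a small disk $E$ meets $F$ only in curves
inessential in $F$, and that $\bdd E$ is disjoint from $F$ or essential in
$F$. Repeatedly replace a subdisk of $E$ by an innermost small disk of $F$,
and push off. The result is a small disk with the same boundary whose interior
misses $F$. We call this \emph{swapping}.

The \emph{curve graph} of a sphere $\Sigma$ transverse to $L$ has the isotopy
classes in $\Sigma-L$ of essential curves as vertices. Two classes are
adjacent if they have disjoint representatives. The \emph{distance} of a
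bridge sphere is the distance in this graph between the sets of boundaries of
compressing disks on its two sides.

The boundary of a c-disk $E$ for a bridge sphere is within distance $1$ of the
boundary of a compressing disk on the same side. Indeed, take a compressing
disk meeting $E$ minimally. Circles of intersection bound unpunctured disks in
$E$ and could be removed by surgery. If there were arcs, surgery along an
outermost unpunctured subdisk of $E$ would give a compressing disk meeting $E$
less.

\section{The spherical wrapping number}\label{sec:spherical}

A \emph{pattern} is a knot $P$ in the interior of a solid torus $V$ that meets
every meridian disk. Its \emph{wrapping number} $m$ is the least number of
points in which it meets one. A \emph{satellite} with pattern $P$ and
companion $J$ is the image of $P$ under an orientation-preserving embedding
$V\to S^3$, with any framing, that takes the core to a non-trivial knot $J$.

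\begin{defin}
An \emph{odd surface} is a connected planar surface, properly embedded in $V$
and transverse to $P$, whose boundary consists of an odd number of meridians.
The \emph{spherical wrapping number} $s$ is the least value of $|Q\cap P|$
over all odd surfaces $Q$.
\end{defin}

Write the double of $V$ as $S^1\times S^2=V\cup V'$. Capping off an odd
surface $Q$ with meridian disks of $V'$ gives a non-separating sphere
$\widehat Q$. Every non-separating sphere is isotopic to one of these by an
isotopy fixed near $P$, so this definition agrees with the one in the
abstract. Clearly $\omega\le s\le m$. For the Whitehead pattern, $\omega=0$
and $s=m=2$, since adjacent lifts of $P$ to $\mathbb R\times S^2$ have
non-zero linking number.

\begin{lemma}\label{lem:disjoint}
Let $D$ be a meridian disk and $Q$ an odd surface with $|Q\cap P|<|D\cap P|$.
Then there is an odd surface $Q'$ disjoint from $D$, with no more boundary
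circles than $Q$, such that $|Q'\cap P|<|D\cap P|$.
\end{lemma}

\begin{proof}
Call the number of points of $P$ on a surface its weight. Make $\bdd Q$ and
$\bdd D$ disjoint, and cap them off with disjoint disks of $V'$. We induct on
the number of circles of $\widehat Q\cap\widehat D$. If there are any, then
among the innermost disks they bound in either sphere choose one, $\delta$, of
least weight. In case of a tie choose it in $\widehat D$. Let $A$ be the
sphere that does not contain $\delta$.

Each half of $A-\bdd\delta$ contains an innermost disk. So it weighs at least
as much as $\delta$, and strictly more if $A=\widehat D$. Surgery on $A$ along
$\delta$ therefore gives two spheres that weigh no more than $A$, and strictly
less if $A=\widehat D$. In either case both weigh less than $D$. One of them
meets $V'$ in an odd number of disks. This number is at most $|\bdd Q|+1$,
hence at most $|\bdd Q|$. If $A=\widehat D$, this sphere can be pushed off
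$\widehat D$. If $A=\widehat Q$, it can be pushed so as to meet $\widehat D$
in fewer circles than $\widehat Q$ did.
\end{proof}

\begin{example}\label{ex:pattern}
For each $m\ge2$ there is a pattern with wrapping number $m$ and $s\le m-2$.
\end{example}

\begin{proof}
In $D^2\times[0,4]$ let $H_0$ be the union of the slab $D^2\times[0,1]$, the
ring $(\text{collar of }\bdd D^2)\times[2,3]$, and a thin vertical $1$-handle
in the interior of the cylinder joining the two. Both $H_0$ and the closure
$H_1$ of its complement are solid tori. They meet in a pair of pants $Q$ with
boundary $\bdd D^2\times\{1,2,3\}$. Choose an arc $\alpha_i\subset H_i$, with
both ends on the end disk of the cylinder that lies in $H_i$, which closes up
in that disk to a generator of $\pi_1(H_i)$.

Two of the circles of $\bdd Q$ generate $\pi_1(H_i)$. The third bounds no disk
in $H_i-\alpha_i$, since such a disk would cut off a ball containing
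$\alpha_i$. Hence $Q$ is incompressible in the complement of
$\alpha_0\cup\alpha_1$. In particular $\bdd D^2\times\{1\}$ is not
null-homotopic there.

Add $m-2$ arcs from the bottom of the cylinder to the top, each meeting $Q$
once. Glue the end disks together so that all the arcs join up to form a knot
$P\subset V$. Then $|Q\cap P|=m-2$, and the glued disk $D$ meets $P$ in $m$
points. If some meridian disk met $P$ in fewer points, then by Lemma
\ref{lem:disjoint} there would be such a disk disjoint from $D$. It would meet
each of the $m-2$ added arcs, and would meet each $\alpha_i$ an even number of
times. It would therefore miss $\alpha_0\cup\alpha_1$, which is impossible.
\end{proof}

\section{The connectivity graph and a lower bound}\label{sec:lower}

Let $K\subset V\subset S^3$ be a satellite with companion $J$, in general
position. Without moving $K$, arrange that $V$ misses the poles and that
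$T=\bdd V$ is in general position. A \emph{piece} is a component of
$V\cap S^t$ for a generic $t$. It is \emph{odd} if an odd number of its
boundary circles are essential in $T$. The counting in the next lemma follows
\cite{Z} and \cite{KWL}.

\begin{lemma}\label{lem:pieces}
Each odd piece meets $K$ at least $s$ times. If $S^t$ contains an essential
curve of $T$, then it contains a piece with exactly one essential boundary
circle, and its $g$ odd pieces together meet $K$ at least
$\frac12(m+s)g+(m-s)$ times.
\end{lemma}

\begin{proof}
Form the forest whose vertices are the components of $S^t-T$ and whose edges
are the curves of $S^t\cap T$ essential in $T$. The edge at a leaf is
null-homotopic on the side of $T$ containing that leaf. Since $V$ is knotted,
the leaf lies in $V$ and the curve is a meridian. Hence all the edges are
meridians. Cap off the inessential boundary circles of a piece by disks close
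to $T$. This turns an odd piece into an odd surface and a leaf into a meridian
disk, without adding points of $K$.

In a forest with an edge, the leaves outnumber the vertices of valence at
least three by at least two. So at least $g/2+1$ of the odd pieces are leaves,
and the total is at least $sg+(m-s)(g/2+1)$.
\end{proof}

Let $\Gamma$ be the graph obtained from $V$ by collapsing each component of
each level set to a point. It is a version of the connectivity graph of
\cite{SS}, and it inherits the function $h$. The next lemma is due to Guo and
Li \cite{GL}; we recall the argument.

\begin{lemma}\label{lem:loop}
The graph $\Gamma$ has exactly one cycle $\lambda$, and the pieces on
$\lambda$ are the odd pieces. There is a knot $\ell\subset V$, having $J$ as a
connected summand, whose maxima and minima occur in the same order of height
as those of $\lambda$.
\end{lemma}

\begin{proof}
The map $H_2(V,T;\mathbb Z_2)\to H_1(T;\mathbb Z_2)$ is injective. So a piece
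is odd exactly when it does not separate $V$, that is, when it lies on a cycle
of $\Gamma$. A Morse function on a torus has an essential regular level curve,
so odd pieces exist. Since $H_1(V)\to H_1(\Gamma)$ is onto, there is just one
cycle.

Choose a generic level between each two successive critical values of $h|T$,
and a point in each odd piece at these levels. Join points that are
consecutive on $\lambda$ by an arc in the corresponding part of $V$. The arc
can be taken monotone where $\lambda$ is monotone, and with one critical point
where $\lambda$ turns. The resulting knot $\ell$ meets a capped-off leaf,
which is a meridian disk, exactly once. Hence $J$ is a summand of $\ell$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $K$ is a satellite with companion $J$, then
\[
w(K)\ge \frac{s(m+s)}2\,w(J)\ge s^2w(J),\qquad
\tr(K)\ge\frac{m+s}2\,\tr(J)+(m-s).
\]
\end{theorem}

\begin{proof}
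Take any position of $K$. By Lemma \ref{lem:loop} and Theorem \ref{thm:sum},
some level has at least $\tr(J)$ odd pieces. Lemma \ref{lem:pieces} then gives
the bound on trunk.

For each local maximum $y$ of $\lambda$ choose a generic level $t_y$ just
below $y$, and let $g_y$ be the number of odd pieces there. Since $\lambda$ is
the only cycle, the arcs of $\lambda\cap\{h>t_y\}$ lie in distinct components
of $\Gamma\cap\{h>t_y\}$. Call the corresponding components of
$V\cap\{h>t_y\}$ \emph{principal}, and let $C_y$ be the one corresponding to
the short arc through $y$.

Let $\Omega_y$ be the set of points of $\Lambda^{t_y}\subset K$ that lie in
principal components. Every odd piece at height $t_y$ abuts a principal
component, and two of them abut $C_y$. By Lemma \ref{lem:pieces},
\[
2|\Omega_y|\ge\tfrac12(m+s)g_y+(m-s),\qquad |\Omega_y\cap C_y|\ge s .
\]
Let $\Pi_y$ be the set of pairs in $\Omega_y\times\Omega_y$ with at least one
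member in $C_y$. Using $m\ge s$, we get
\[
|\Pi_y|\ge 2s|\Omega_y|-s^2\ge\tfrac12s(m+s)(g_y-1).
\]

The sets $\Pi_y$ are disjoint. For suppose that $y'$ is lower than $y$. A
principal component at level $t_y$ that met $C_{y'}$ would be contained in
$C_{y'}$. But the image of $C_{y'}$ meets $\lambda$ only in the short arc
through $y'$, which lies below $t_y$. So $\Omega_y$ misses $C_{y'}$, and
$\Pi_y\cap\Pi_{y'}=\emptyset$. Applying Lemma \ref{lem:pairs} to both $K$ and
$\ell$, we obtain
\[
w(K,h)\ge2\sum_y|\Pi_y|\ge\frac{s(m+s)}2\,w(\ell,h).
\]
Finally $w(\ell,h)\ge w(J)$ by Theorem \ref{thm:sum}.
\end{proof}

\section{Chain knots and their satellites}\label{sec:chain}

Fix an odd number $q\ge3$. Consider the graph with the $q+2$ vertices
\[
0,\ 1,\ \dots,\ q-2,\ *,\ q-1,\ q ,
\]
which in this order form the \emph{chain}. Consecutive vertices are joined by
a \emph{bundle} of nine edges, except that $q-1$ and $q$ are joined by a
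bundle of five. One more edge, the \emph{return edge}, joins $q$ to $0$. There
are $B=9q+6$ edges. Every valence is even, so we may fix an Euler circuit.

Choose integers $n_k\ge200$, one for each vertex, with $n_*$ odd and the
others even. Draw the graph in the plane, with the chain running from left to
right and the return edge passing above it. Replace each vertex by a tangle,
called a \emph{box}, as follows.
\begin{itemize}
\item Suppose $k\ne*$ has $b$ edges on its left and $b'$ on its right. (The
return edge is on the left of $0$ and on the right of $q$.) Box $k$ contains a
vertical braid on $n_k$ strands whose bottom ends are joined in adjacent
pairs. Of the top ends, the first $b$ exit to the left, the last $b'$ exit to
the right, and the rest are joined in adjacent pairs.
\item Box $*$ contains a horizontal braid on $n_*$ strands. At each end of the
braid nine strands exit and the rest are joined in adjacent pairs.
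\end{itemize}
There are no crossings outside the braids. The permutation of a braid can be
chosen to string the joining arcs together in any way. A box has at most $18$
ends, so we can choose the permutations to satisfy the following definition.

\begin{defin}
The resulting link $J$ is a \emph{chain knot} if each box $k$ consists only of
arcs, these arcs pair the edges at $k$ as the Euler circuit does, and each of
them contains at least $n_k/10$ strands of the braid. The arcs of box $k$ are
called \emph{$k$-passages}.
\end{defin}

Thus $J$ is a knot, along which $B$ passages alternate with $B$ edges.

Between each two consecutive boxes there is a sphere that meets $J$ once in
each edge of the bundle and once in the return edge. Take these spheres
disjoint and call their union $R$. They cut $S^3$ into regions $X_k$, one for
each box. Each $X_k$ contains a sphere $\Sigma_k$ that crosses each strand of
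the braid once. For $k\ne*$ it encloses the arcs at the bottom of the braid,
and meets $J$ in $n_k$ points. The sphere $\Sigma_*$ separates the two
components of $\bdd X_*$, and has one further point on the return edge.

If everything outside $X_k$ is replaced by arcs without crossings, then
$\Sigma_k$ becomes a bridge sphere of a link. Fix such arcs, and let $d_k$ be
the distance of this bridge sphere. We call $d=\min_k d_k$ the \emph{distance}
of the chain knot.

\begin{lemma}\label{lem:exist}
For given $q$ and $n_k$ there are chain knots of arbitrarily large distance.
\end{lemma}

\begin{proof}
Johnson and Moriah \cite[Theorem 1.2]{JM} prove that the bridge sphere of a
$2b$-plat of height $n$, with $b\ge3$ and at least three half twists in every
twist region, has distance $\lceil n/(2(b-2))\rceil$. Using three or four half
twists in each region, and enough rows, one obtains any permutation together
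with arbitrarily large distance. Any two trivial tangles with equally many
arcs differ by a braid, so the same is true for the trivial tangles on the two
sides of $\Sigma_k$. For $k=*$, note also that a mapping class of the
punctured sphere fixing the puncture on the return edge is induced by a braid
on the remaining strands.
\end{proof}

Define the \emph{loads} by $L_0=L_q=0$, $L_*=9(q-2)+6$ and, for $0<k<q$,
\[
L_k=\begin{cases}9(k-1)+1& k\text{ even},\\ 9(k-1)+6& k\text{ odd}.\end{cases}
\]
All the loads are at most $B$, and $L_*$ is the only odd one. If the boxes are
placed at heights
\begin{equation}\label{eq:spiral}
t_0<t_2<\dots<t_{q-1}<t_*<t_{q-2}<\dots<t_3<t_1<t_q,
\end{equation}
with monotone edges, then $L_k$ is the number of edges that run past box $k$.
The next proposition says that a satellite can avoid part of the load at $*$.

\begin{prop}\label{prop:upper}
Let $P$ be a pattern with $s<m$. There are an odd number $q\ge3$, an integer
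$r<m$ and a constant $C$, depending only on $P$, with the following property.
Let $K$ be a satellite with pattern $P$ whose companion is a chain knot for
this $q$. Put $a_k=m(n_k+L_k)$ for $k\ne*$ and $a_*=m(n_*+L_*)-(m-r)$. Then
\[
w(K)\le\tfrac12\sum_k a_k^2+C,\qquad \tr(K)\le\max\{C,\ \max_k a_k\}.
\]
\end{prop}

\begin{proof}
Let $D$ be a meridian disk meeting $P$ in $m$ points. By Lemma
\ref{lem:disjoint} there is an odd surface $Q$ disjoint from $D$ with
$r=|Q\cap P|<m$. It is not a disk, so it has $q\ge3$ boundary circles. Cut $V$
along $D$ to get a cylinder $Z=D^2\times I$, containing $Q$ and a tangle $P'$
with $m$ ends on each end disk. We may assume that $\bdd Q$ is horizontal.

Regard $D^2$ as a hemisphere of $S^2=D^2\cup D'$, and identify $S^2\times I$
with $h^{-1}[-\frac12,\frac12]$. Let $\kappa$ be an unknotted arc that
descends from the bottom disk of $Z$, turns at a minimum, rises through
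$D'\times I$ along its axis, turns at a maximum, and descends to the top disk
of $Z$. Place the row of boxes and bundles of $J$ along $\kappa$, in a thin
tube, and let the return edge run through $Z$. To obtain $K$, replace each
strand in the tube by $m$ parallel strands and attach these to $P'$. A change
of framing only adds twists to parallel strands, and this requires no critical
points.

Cap off $Q$ with disks $D'\times\{\mathrm{pt}\}$. The resulting sphere meets
$\kappa$ in $q$ points, so it separates the ends of $S^2\times I$. By the
Schoenflies theorem, an isotopy supported in $S^2\times I$ carries it to the
level sphere $S^0$. Apply this isotopy to $P'\cup\kappa$ and restore general
position. Now $S^0$ meets $P'$ in $r$ points. It cuts $\kappa$ into arcs
$\kappa_0,\dots,\kappa_q$, which lie alternately below and above it.

For $0<k<q$, pull the lowest point of $\kappa_k$ down if $k$ is even, and the
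highest point up if $k$ is odd. Do this along monotone paths that miss the
rest of $P'\cup\kappa$, until these points lie outside $S^2\times I$. Arrange
that the extreme points of $\kappa_0,\dots,\kappa_q$ have heights $t_k$ as in
\eqref{eq:spiral}, with $t_*=0$. This position of $P'\cup\kappa$ does not
depend on the $n_k$ or on the braids.

Slide box $k$ along the tube to the extreme point of $\kappa_k$, and box $*$
to the point $\kappa_{q-2}\cap\kappa_{q-1}$. Confine each box to a narrow
range of heights, with its braid vertical, its minima below the braid and its
maxima above. Between the boxes the strands follow $\kappa$, possibly twisting
about it. So outside the narrow ranges both $f$ and the number of critical
points of $K$ are bounded in terms of $P$.

Within the range of box $k$, the function $f$ rises to a single peak and then
falls. For $k\ne*$ the strands of $J$ that run past box $k$ number $L_k$, so
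the peak is $a_k$. At $S^0$ the tube carries nine strands of $J$ at each of
its first $q-2$ crossings, then box $*$, and then five strands. The peak there
is
\[
m\bigl(9(q-2)+n_*+5\bigr)+r=a_* .
\]
The first formula of Lemma \ref{lem:pairs} completes the proof.
\end{proof}

\section{Almost level spheres}\label{sec:level}

Let $J$ be a chain knot of distance $d$. The arguments of this section adapt
the sweep-out methods of Bachman and Schleimer \cite{BS} and Johnson and
Tomova \cite{JT}; Lemma \ref{lem:cdisks} is in the spirit of Casson and Gordon
\cite{CG}. We give proofs because we need a particular form of the conclusion.

Fix $k$, and let $W$ be either $X_k$ or $S^3$. Take a collar
$\Sigma_k\times[0,1]$ in which $J$ is vertical, and write
$\Sigma^x=\Sigma_k\times\{x\}$. Let $\DD_0$ and $\DD_1$ be the sets of curves
in $\Sigma_k$ that bound c-disks in $W$ on the side of $\Sigma^0$ and of
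$\Sigma^1$ respectively. On each side there is a compressing disk in $X_k$,
surrounding one of the joining arcs of the box.

\begin{lemma}\label{lem:sweep}
Let $G\subset W$ be a union of two disjoint spheres, or a small disk whose
boundary misses the collar. Assume $G$ is in general position, and put
$p=|G\cap J|$. Suppose that for $i=0,1$ the surface $G$ misses some curve of
$\Sigma^i$ that belongs to $\DD_i$, and that $d(\DD_0,\DD_1)>p+5$. Then for
some regular $x$, every curve of $G\cap\Sigma^x$ is inessential in $\Sigma^x$.
\end{lemma}

\begin{proof}
Choose regular levels $0=x_1<\dots<x_n=1$ so that between successive levels
there is at most one critical point of $G$ or point of $G\cap J$. Let $\KK_i$
be the set of curves of $G\cap\Sigma^{x_i}$ that are essential in
$\Sigma^{x_i}$, and suppose that no $\KK_i$ is empty. Any two curves of
$\KK_i\cup\KK_{i+1}$ are within distance $1$ in the curve graph.

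Let $a$ be the last index for which $\KK_a$ has a curve within distance $1$ of
$\DD_0$. Let $b\ge a$ be the first index for which $\KK_b$ has a curve within
distance $1$ of $\DD_1$. If $b\le a+1$ then $d(\DD_0,\DD_1)\le3$, so assume
$b>a+1$. Call the levels $x_i$ with $a<i<b$ \emph{middle} levels, and let
$\KK$ be the union of their sets $\KK_i$.

A curve on a middle level $x_i$ that is inessential in $G$ is inessential in
$\Sigma^{x_i}$. For otherwise the small disk it bounds in $G$ contains an
innermost curve of $\KK_i$, and swapping shows that this curve lies in
$\DD_0\cup\DD_1$. So the curves of $\KK$ are essential in $G$, and fall into
at most $p$ families of curves parallel in $G-J$.

Let $c\in\KK_i$ with $a+1<i<b-1$, and let $c'$ be next to $c$ in its family.
We claim that they are isotopic in $\Sigma_k-J$. Let $A\subset G-J$ be the
annulus between them. Let $c''$ be the first curve after $c$ that lies on a
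middle level and is parallel to $c$ in $A$. Between $c$ and $c''$, the annulus
meets the middle levels only in curves that bound disks in $A$. By the
previous paragraph, these curves also bound unpunctured disks in their levels.
Replacing the outermost disks of $A$ by these gives a homotopy from $c$ to
$c''$ that misses $J$ and lies between two successive middle levels. So $c''$
is essential in its level, $c''=c'$, and the claim follows.

Hence, if a curve of $\KK$ is not isotopic to a curve of
$\KK_{a+1}\cup\KK_{b-1}$, its whole family represents a single vertex of the
curve graph. There are at most $p$ such vertices. The vertices represented by
$\KK$ span a connected subgraph, so $d(\KK_{a+1},\KK_{b-1})\le p+1$. This
gives $d(\DD_0,\DD_1)\le p+5$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cdisks}
If $d\ge9$, then $d(\DD_0,\DD_1)\ge d-2$ for $W=S^3$ and every $k$.
\end{lemma}

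\begin{proof}
For $W=X_k$ the inequality follows from the last paragraph of Section
\ref{sec:prelim}. We show that passing to $S^3$ does not enlarge $\DD_0$ or
$\DD_1$.

Suppose that $E\subset X_k$ is a c-disk for a component $R_0$ of $\bdd X_k$.
Shrink a compressing disk on each side of the collar, dragging the collar
along, until these disks miss $E$. By Lemma \ref{lem:sweep} and swapping, we
may then assume that $E$ misses some $\Sigma^x$. The disk $E$ cuts $X_k$ into
two parts, each containing at least two points of $R_0\cap J$. The other
component of $\bdd X_k$, if there is one, is joined to $\Sigma^x$ by at least
five arcs of $J$, so it lies in the same part as $\Sigma^x$. The points of
$R_0\cap J$ are joined by disjoint arcs of $J$ to $\Sigma^x$ or to that other
component. At least two of these arcs must cross $E$, which is impossible.

So $R$ has no c-disk. Now consider a c-disk for $\Sigma_k$ in $S^3$. It meets
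$R$ only in curves inessential in $R$, since an innermost essential curve
would, after swapping, bound a c-disk for $R$. Swapping therefore moves it
into $X_k$.
\end{proof}

\begin{prop}\label{prop:level}
Isotope $J$ to any general position with $2\tr(J,h)+7<d$. Then there are
distinct regular values $t_k$, disjoint spheres $Y_k$ transverse to $J$, and
compact connected surfaces $F_k\subset Y_k\cap S^{t_k}$ with boundary disjoint
from $J$, such that the following hold after sliding the passages along $J$.
\begin{enumerate}
\item The closure of $Y_k-F_k$ consists of small disks, called \emph{patches}.
\item The points of $Y_k\cap J$ lie in the $k$-passages, except that $Y_*$ may
also meet the return edge. The $k$-passages contain at least $n_k$ of these
points in all, and at least $n_k/10$ each.
\item For $k\ne*$, the spheres $Y_j$ with $j\ne k$ all lie on one side of
$Y_k$.
\item If a patch of $Y_k$ meets $J$, then the complementary disk of $F_k$ in
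$S^{t_k}$ with the same boundary meets $J$ at least three times.
\end{enumerate}
\end{prop}

\begin{proof}
Carry the disjoint collars along with the isotopy, and make them miss the
poles. Shrink a compressing disk at each end of each collar to a tiny
horizontal disk. Then each $\Sigma^i$, $i=0,1$, has a regular level curve of
$h$ that belongs to $\DD_i$. After a small perturbation, the functions
$h|\Sigma^x$ form a generic one-parameter family. In particular, any one level
set of $h|\Sigma^x$ contains at most two points that are critical or lie on
$J$.

Fix $k$. Say that $\Sigma^x$ is \emph{below} $t$ if it has a compact connected
subsurface in $\{h<t\}$ whose complement consists of small disks. Define
\emph{above} similarly. The set of $t$ such that some $\Sigma^x$ is below $t$
is open and non-empty. So is the set of $t$ such that some $\Sigma^x$ is above
$t$. We claim that these two sets cover $(-1,1)$.

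Suppose that $t$ is in neither. Apply Lemmas \ref{lem:sweep} and
\ref{lem:cdisks} to a slight perturbation $G$ of
$S^{t-\epsilon}\cup S^{t+\epsilon}$, for small generic $\epsilon$. We obtain
$x$ and a component of $\Sigma^x-G$ whose complement consists of small disks.
By the choice of $t$, this component lies in $\{|h-t|<2\epsilon\}$. Let
$\epsilon\to0$, and pass to a limit $x_0$ of the values $x$. Identifying the
spheres by the product structure, the component eventually lies in a regular
neighborhood of one component of $\Sigma^{x_0}\cap S^t$. That neighborhood has
at most four boundary circles and contains at most two points of $J$, and its
complementary disks are small. So $|\Sigma_k\cap J|\le6$, which is false.

The two open sets therefore intersect. Choose a generic $t_k$ in both,
different for different $k$. Choose $\Sigma^x$ below $t_k$ and $\Sigma^{x'}$
above $t_k$, both transverse to $S^{t_k}$. The part of $S^{t_k}$ between these
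two spheres has boundary inessential in them. Cap it off by pushed-in copies
of small disks. The resulting union of spheres separates $\Sigma^x$ from
$\Sigma^{x'}$, so one of its components $Y_k$ does. This sphere meets each
vertical strand of the collar. Thus (1)--(3) hold.

Among the systems satisfying (1)--(3), with patches transverse to
$\bigcup_j S^{t_j}$, choose one for which the patches meet $\bigcup_jS^{t_j}$
in the fewest circles, boundaries included. Suppose that (4) fails. By parity,
some complementary disk $E$ of $F_k$ in $S^{t_k}$ is small. Among the circles
of $E\cap\bigcup_jY_j$ take an innermost one, $c$, bounding $E'\subset E$.
Then $c$ also bounds a disk $\Delta'$ in a patch of some $Y_j$. The sphere
$E'\cup\Delta'$ either misses $J$ or meets it once in each disk.

Spheres $Y_i$ that are consecutive in the chain are joined by at least five
disjoint arcs of $J$. So all of $\bigcup_iY_i-\Delta'$ lies on one side of
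$E'\cup\Delta'$. Replace $\Delta'$ by $E'$. If $c=\bdd E$, add $E'$ to $F_k$;
otherwise push $E'$ off $S^{t_k}$. At most one point of $Y_j\cap J$ has moved,
and it has moved along an arc of $J$ that contains no other point of
$\bigcup_iY_i$. So (1)--(3) still hold, with fewer circles. This contradiction
proves (4).
\end{proof}

\section{Counting intersections}\label{sec:count}

Keep the notation of Proposition \ref{prop:level}, and write
\[
|J\cap S^{t_k}|=n_k+e_k .
\]
For a patch $\Delta$ of $Y_k$, let $E_\Delta$ be the complementary disk of
$F_k$ in $S^{t_k}$ with the same boundary. Let $\Theta_\Delta$ be the mod $2$
cycle $\Delta+E_\Delta$. Then
\begin{equation}\label{eq:cycles}
\sum_{\Delta\subset Y_k}\Theta_\Delta=Y_k+S^{t_k}\pmod 2 .
\end{equation}
Each $\Theta_\Delta$ misses the interior of every $F_j$, and these interiors
are connected. So the parity of the intersection of $\Theta_\Delta$ with an
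arc from the interior of $F_i$ to the interior of $F_j$ depends only on $i$
and $j$. If it is odd, we say that $\Theta_\Delta$ \emph{separates} $F_i$ from
$F_j$. For any subset $U\subset J$ we have
\begin{equation}\label{eq:count}
|U\cap S^{t_k}|=|U\cap Y_k|+\sum_{\Delta\subset Y_k}\delta_\Delta(U),\qquad
\delta_\Delta(U)=|U\cap E_\Delta|-|U\cap\Delta| .
\end{equation}
Since $\Delta$ is small, $\delta_\Delta(U)\ge|U\cap\Theta_\Delta|-2$. For the
same reason, $\delta_\Delta(U)\ge0$ whenever $|U\cap\Theta_\Delta|$ is even.

The \emph{core} of a $k$-passage is the smallest subarc that contains all of
its points on $F_k$. It may be a point or empty. Let $A_k$ be the union of the
cores of the $k$-passages. The sets $A_k$ are disjoint, and they have at most
$B$ components altogether.

\begin{lemma}\label{lem:cores}
At most $e_k/2$ patches of $Y_k$ meet $J$. In particular $e_k\ge0$ and
$|A_k\cap S^{t_k}|\ge n_k-e_k/2$. Moreover, at least $n_k$ points of
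$J\cap S^{t_k}$ lie outside $\bigcup_{j\ne k}A_j$.
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{eq:count} with $U=J$, together with
(2) and (4) of Proposition \ref{prop:level}. For the last, take
$U=J-\bigcup_{j\ne k}A_j$, which contains $Y_k\cap J$. Each $\Theta_\Delta$
meets $J$, and each core, an even number of times. So it meets $U$ an even
number of times, and $\delta_\Delta(U)\ge0$.
\end{proof}

For the rest of this section assume that $e_k<n_k/5$ for all $k$. Then every
passage has a non-empty core; this is the reason for making the passages long.
The arcs of $J$ between successive cores, which we call \emph{gaps}, therefore
correspond to the edges of the graph. The gap of an edge from $i$ to $j$ runs
from $F_i$ to $F_j$, so it runs from height $t_i$ to height $t_j$. Say that
this edge \emph{straddles} $k$ if $t_k$ lies strictly between $t_i$ and $t_j$.
Let $\sigma_k$ be the number of edges that straddle $k$.

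\begin{lemma}\label{lem:straddle}
\begin{enumerate}
\item If $k\in\{0,q\}$ and $e_k=0$, then $t_k$ is the least or the greatest of
the $t_j$.
\item If $k\notin\{0,q\}$, then $e_k\ge\sigma_k$.
\item If $1\le k\le q-2$ and $t_k$ lies between the heights of the two
neighbors of $k$ in the chain, then $e_k\ge\sigma_k+7$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $S^{t_k}$ separates two of the other surfaces $F_j$, whereas
$Y_k$ does not. By \eqref{eq:cycles} some $\Theta_\Delta$ separates them. It
then separates two surfaces that are consecutive in the chain, and so meets at
least five gaps. Taking $U=J$ in \eqref{eq:count} gives $e_k\ge3$.

(2) Let $U$ be the union of $A_k$ and the gaps of the edges incident to $k$.
It contains all the $k$-passages, so $|U\cap Y_k|\ge n_k$. If $\Theta_\Delta$
separates $F_k$ from neither neighbor, then it meets $U$ an even number of
times, and $\delta_\Delta(U)\ge0$. If it separates $F_k$ from a neighbor
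joined to $k$ by $b$ edges, then it meets their $b$ gaps, and
$\delta_\Delta(U)\ge b-2>0$. Hence $|U\cap S^{t_k}|\ge n_k$. The gap of each
straddling edge contains a further point of $S^{t_k}$, which is not in $U$.

(3) Here $S^{t_k}$ separates the surfaces $F_j$ of the two neighbors, and
$Y_k$ does not. So some $\Theta_\Delta$ separates them, and hence separates
$F_k$ from one of them. Both bundles at $k$ have nine edges, so
$\delta_\Delta(U)\ge7$ in the preceding count.
\end{proof}

Order the vertices by \emph{priority} as follows:
$0,\ q,\ 1,\ 2,\ \dots,\ q-1,\ *$. The words \emph{first}, \emph{earlier} and
\emph{later} will refer to this order.

\begin{prop}\label{prop:lex}
Suppose that $e_k<n_k/5$ for all $k$. Then either $e_k=L_k$ for all $k$, or
$e_k>L_k$ at the first vertex where the two differ.
\end{prop}

\begin{proof}
We have $e_0,e_q\ge0$, so assume that $e_0=e_q=0$. By Lemma
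\ref{lem:straddle}(1), after replacing $h$ by $-h$ if necessary, $t_0$ is the
least height and $t_q$ is the greatest.

Let $1\le k\le q-1$. Assume inductively that each even $j<k$ is lower than all
vertices later than $j$, and that each odd $j<k$ is higher than all vertices
later than $j$. We show that $e_k\ge L_k$, and that equality forces the same
condition for $k$. The return edge and the $k-1$ bundles among $0,\dots,k-1$
all straddle $k$. They account for $9(k-1)+1$ edges.

Suppose that $k$ is even. Then $e_k\ge L_k$ by Lemma \ref{lem:straddle}(2). If
some later vertex is lower than $k$, then another bundle straddles $k$, and
$e_k>L_k$. For $k<q-1$ this bundle lies on the chain between that vertex and
$q$. For $k=q-1$ it is the bundle joining $q-2$ to $*$.

Suppose that $k$ is odd, so that $k\le q-2$. If all later vertices are lower
than $k$, then the bundle joining $q-1$ to $q$ straddles $k$, and
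$e_k\ge9(k-1)+6=L_k$. Now suppose that some later vertex is higher than $k$.
If the successor of $k$ in the chain is higher, then Lemma
\ref{lem:straddle}(3) applies, because $k-1$ is lower. It gives
$e_k\ge9(k-1)+8$. If the successor is lower, then a bundle of nine edges
between two later vertices straddles $k$, and $e_k\ge9(k-1)+10$. In both cases
$e_k>L_k$.

If equality holds at all these vertices, then the heights are as in
\eqref{eq:spiral}. In that case $\sigma_*=L_*$, and so $e_*\ge L_*$.
\end{proof}

\section{Width and trunk}\label{sec:width}

We now choose the numbers $n_k$, in one way for trunk and in another for
width.

\begin{prop}\label{prop:trunk}
Let $\tau$ be a sufficiently large even number. Put $n_*=\tau-L_*$, and
$n_k=\tau-2-L_k$ for $k\ne*$. A chain knot $J$ with these parameters and with
distance $d>2\tau+7$ has $\tr(J)\ge\tau$.
\end{prop}

\begin{proof}
Otherwise $J$ has a position with $\tr(J,h)\le\tau-2$, to which Proposition
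\ref{prop:level} applies. Then $e_k\le L_k$ for all $k$, and $e_*<L_*$. In
particular $e_k\le B<n_k/5$. This contradicts Proposition \ref{prop:lex}.
\end{proof}

\begin{prop}\label{prop:width}
Let $N$ be a sufficiently large odd number. Put $n_*=N$, and let each other
$n_k$ be $2B$ times the next one in the priority order. Put
$\Phi=\frac12\sum_k(n_k+L_k)^2$. A chain knot $J$ with these parameters and
with distance $d>2\Phi+7$ has
\[
w(J)\ge\Phi-C',
\]
where $C'$ depends only on $q$.
\end{prop}

\begin{proof}
All implied constants below depend only on $q$. Put $J$ in thin position. We
may assume that $w(J,h)\le\Phi$. Then $\tr(J,h)\le\Phi$, so Proposition
\ref{prop:level} applies, and
\begin{equation}\label{eq:budget}
2w(J,h)\le\sum_kn_k^2+O(N).
\end{equation}

We first show that $e_k=O(1)$ for all $k$. If $e_j\le n_j/2$, then Lemma
\ref{lem:cores} gives
\begin{equation}\label{eq:term}
\begin{split}
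\bigl(|A_j\cap S^{t_j}|-2B\bigr)f(t_j)
&\ge(n_j-\tfrac12e_j-2B)(n_j+e_j)\\
&\ge n_j^2+\tfrac14n_je_j-3Bn_j .
\end{split}
\end{equation}
Suppose that $e_k>n_k/2$ for some $k$, and take the first such $k$. Apply
Corollary \ref{cor:own} to the sets $A_j$ with $j$ earlier than $k$, together
with the complement of their union, which we assign to the level $t_k$. By
Lemma \ref{lem:cores} this complement meets $S^{t_k}$ at least $n_k$ times. So
\[
2w(J,h)\ge\sum_{j\text{ earlier}}n_j^2+\tfrac32n_k^2-O(N).
\]
The squares of the later $n_j$ add up to at most $n_k^2/3$. For large $N$ this
contradicts \eqref{eq:budget}. Hence \eqref{eq:term} holds for every $j$.
Corollary \ref{cor:own} and \eqref{eq:budget} now give $\sum_jn_je_j=O(N)$,
and so $e_j=O(1)$.

By Lemma \ref{lem:cores} and Corollary \ref{cor:own}, all but $O(1)$ points of
$\Lambda^{t_k}$ lie in $A_k$. So $|\Lambda^{t_j}\cap\Lambda^{t_k}|=O(1)$ for
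$j\ne k$. Lemma \ref{lem:pairs} and inclusion--exclusion give
\[
w(J,h)\ge\tfrac12\sum_k(n_k+e_k)^2-O(1)=\Phi+\sum_kn_k(e_k-L_k)-O(1).
\]
It remains to see that the last sum is non-negative. For large $N$,
Proposition \ref{prop:lex} applies. So if the sum has a non-zero term, the
first one, at $k$ say, is at least $n_k$. The later terms add up to at least
$-B\sum_{j\text{ later}}n_j\ge-Bn_k/(2B-1)\ge-n_k$.
\end{proof}

\begin{theorem}\label{thm:main}
For a pattern $P$ the following are equivalent:
\begin{enumerate}
\item $s=m$;
\item $w(K)\ge m^2w(J)$ for all satellites $K$ with pattern $P$ and any
companion $J$;
\item $\tr(K)\ge m\tr(J)$ for all such $K$ and $J$.
\end{enumerate}
If $s<m$, then $m^2w(J)-w(K)$ can be made arbitrarily large.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:lower}, (1) implies (2) and (3). Suppose that $s<m$, and
take $q$, $r$ and $C$ from Proposition \ref{prop:upper}. The chain knots of
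Propositions \ref{prop:trunk} and \ref{prop:width} exist by Lemma
\ref{lem:exist}. They are non-trivial, since their trunk or width is large.

For the companion of Proposition \ref{prop:trunk}, with $\tau$ large,
Proposition \ref{prop:upper} gives
\[
\tr(K)\le m\tau-(m-r)<m\tr(J).
\]
For the companion of Proposition \ref{prop:width} it gives
\[
w(K)\le m^2\Phi-m(m-r)N+O(1)\le m^2w(J)-m(m-r)N+O(1),
\]
with constants that depend only on $P$. Now let $N\to\infty$.
\end{proof}

Applying the theorem to the patterns of Example \ref{ex:pattern}, we get

\begin{cor}\label{cor:false}
For every $m\ge2$ there are satellites of wrapping number $m$ with
$w(K)<m^2w(J)$, and satellites of wrapping number $m$ with $\tr(K)<m\tr(J)$.
\end{cor}

For a pattern with $s<m$, the infimum of $w(K)/w(J)$ over all companions is at
least $s(m+s)/2$ and strictly less than $m^2$. We have not determined its
value. In particular, we do not know whether \eqref{eq:conj} becomes true when
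its right side is multiplied by a universal positive constant.

\end{document}
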